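\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bX}{\mathbf{X}}

\title{Quantum unique ergodicity for lattices of coupled cat maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a periodic lattice of cat maps with unit coupling between neighbours, we prove that all joint eigenstates of the propagator and of the translations equidistribute locally. The inverse Planck constant $N$ tends to infinity through arbitrary integers, and the side $L$ of the lattice only has to satisfy
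$$L/\log N\longrightarrow\infty.$$
The result holds for the linear chain and, on lattices of dimension at least two, for every nonlinear on-site potential whose second derivative does not vanish. It follows from a dynamical statement: every quantum state is locally equidistributed at almost every point of a space-time box whose side is large compared with $\log N$. This scale is optimal.
\end{abstract}

\maketitle

\section{Introduction}

When the classical limit of a quantum system is chaotic, its stationary states are expected to look like the uniform distribution. For the Laplacian in negative curvature, this is the Quantum Unique Ergodicity conjecture of Rudnick and Sarnak~\cite{RS}. For systems with many particles, it is the strong form of the eigenstate thermalization hypothesis~\cite{De},~\cite{Sr}. In both settings, the difficulty is to exclude a small set of exceptional states.

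The question is best understood for quantized symplectic automorphisms of a torus of fixed dimension, known as cat maps. There the inverse Planck constant is an integer $N$. For an ergodic map, most eigenstates equidistribute~\cite{BDB}, but exceptional ones were constructed by Faure, Nonnenmacher and De Bi\`evre~\cite{FND} and by Kelmer~\cite{Ke}. Under algebraic assumptions, all eigenstates equidistribute when $N$ is restricted to a set of density one~\cite{KR},~\cite{KORS}. These proofs are arithmetic and need the map to be linear. For unrestricted $N$, only partial information is available. The limit measures of a generic map have full support~\cite{DJ},~\cite{Ki}. For joint eigenstates of an irreducible abelian action of higher rank, they dominate one half of the Lebesgue measure~\cite{RW}.

A many-body version of this model was introduced by Gutkin and Osipov~\cite{GO}. One places a cat map, possibly perturbed, at each site of a lattice and couples the neighbours. With unit coupling, the chain is dual-unitary in the sense of~\cite{BKP}, and its correlation functions in the uniform state were studied in~\cite{FG}. For fixed $N$, the linear model is a Clifford cellular automaton, and the evolution of various classes of states under such automata is studied in~\cite{GUWZ},~\cite{SL}. In this article, we consider the problem of quantum unique ergodicity for these lattices.

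\subsection{Statement of the main theorem}

Let $\Lambda:=(\ZZ/L\ZZ)^d$, and write $i\sim j$ when two sites are neighbours. Fix $J\in\{-1,1\}$, an integer $\nu$ and a smooth real $1$-periodic function $W$. Set
$$V(q):=\frac{\nu}{2}q(q-1)+W(q).$$
The classical dynamics is the symplectic map $(q,p)\mapsto(q',q)$ of $(\mathbb{T}^2)^{\Lambda}$, where
\begin{equation}\label{e:classical}
q'_j=V'(q_j)+J\sum_{i\sim j}q_i-p_j\pmod 1.
\end{equation}
It is Anosov, uniformly in $L$, when $|V''|>2d+2$. We do not need this property, and we work under either of the following assumptions:
\begin{itemize}
\item[(A)] $d\geq2$ and $V''$ does not vanish;
\item[(B)] $d=1$, $W=0$ and $\nu\neq0$.
\end{itemize}
The quantization of~\eqref{e:classical} is a unitary operator $U$ on $\mathcal{H}:=\ell^2((\ZZ/N\ZZ)^{\Lambda})$, which commutes with the translations of $\Lambda$ (see section~\ref{s:qm}). A \emph{local observable} is a smooth function $a$ of the variables $(q_j,p_j)$ attached to a fixed finite set of sites. We denote by $\Op(a)$ its quantization and by $\int a$ its Lebesgue average. For $\gamma=(t,j)\in\ZZ^{1+d}$ and an operator $X$, we denote by $X_{\gamma}$ the translate by $j$ of $U^{-t}XU^t$.

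\begin{theo}\label{t:main}
Assume (A) or (B). Let $N$, $L$ and $R$ be integers tending to infinity in such a way that $\min(L,R)/\log N\to\infty$. Then, for every local observable $a$,
$$\sup_{\psi\in\mathcal{H},\ \|\psi\|=1}\ \frac{1}{R^{1+d}}\sum_{\gamma\in\{0,\dots,R-1\}^{1+d}}\Big|\langle\psi,\Op(a)_{\gamma}\psi\rangle-\int a\Big|^2\longrightarrow0.$$
\end{theo}

Taking $R=L$, we obtain quantum unique ergodicity.

\begin{coro}\label{c:que}
Assume (A) or (B), and let $N\to\infty$ with $L/\log N\to\infty$. For every sequence of unit eigenvectors $\psi$ of $U$ and every local observable $a$,
$$\frac{1}{|\Lambda|}\sum_{j\in\Lambda}\Big|\langle\psi,\Op(a)_{(0,j)}\psi\rangle-\int a\Big|^2\longrightarrow0.$$
If the $\psi$ are also eigenvectors of the translations, then $\langle\psi,\Op(a)\psi\rangle\to\int a$.
\end{coro}

No value of $N$ or of $L$ is discarded for arithmetic reasons, no Hecke operator is used and the potential is not random. Case (A) contains every on-site perturbation with $\|W''\|_{\infty}<|\nu|$. The condition on $R$ cannot be weakened:

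\begin{prop}\label{p:sharp}
There is $c>0$ such that, for $a=e^{2\imath\pi q_0}$, for $N$ large and for all $L\geq3$ and $R\geq1$, the supremum in theorem~\ref{t:main} is at least $c\min(1,R^{-1}\log N)$.
\end{prop}

Let us also say what is not proved here. We obtain no rate of convergence, and we do not treat the nonlinear chain. We do not know whether the condition $L/\log N\to\infty$ in corollary~\ref{c:que} can be replaced by $L\to\infty$. In particular, we say nothing about a fixed number of sites.

\subsection{Strategy of the proof}

Two copies of an observable stop commuting when they are separated by the Ehrenfest time. Anantharaman and Nonnenmacher~\cite{AN} showed how an uncertainty principle applied at that time constrains eigenstates. For a single map, a constraint of this kind leaves room for the half-localized states of~\cite{FND}.

On a lattice, each direction of space-time has its own Lyapunov exponent~\cite{DK}, hence its own Ehrenfest time. In our model, this exponent tends to $0$ when the direction approaches a light ray parallel to a coordinate axis. The separations at which commutation breaks down therefore contain an \emph{unbounded convex curve}. We will use two properties of this curve.

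First, along a short piece of light ray crossing it, the group commutator of an observable $X$ with $X_{\gamma}$ is a phase with small but nonzero second derivative. Such a phase is orthogonal to every linear one. This forces the correlation of $X$ and $X_\gamma$ to be small on average, in any invariant state. The use of commutation phases to rule out invariant states goes back to Narnhofer and Thirring~\cite{NT}.

Second, the curve carries probability measures whose Fourier transform has an almost nonnegative real part. The average of the same correlation against such a measure is then almost bounded from below by the squared mean of $X$. This is the mechanism of van der Corput sets~\cite{KM}, and it was applied to the hyperbola by Bardestani and Mallahi-Karai~\cite{BM}. The two bounds are compatible only if the mean of $X$ vanishes.

For a nonlinear map, the position of the curve depends in general on the state. When $d\geq2$, we avoid this problem by staying at bounded distance from a face of the light cone. There, the exponential growth comes from the linear coupling alone, and the dependence on the state is reduced to a bounded factor.

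\subsection{Organization of the article}

Section~\ref{s:qm} describes the quantum model and gives a first bound on commutators. Section~\ref{s:curves} introduces the observables and the curves that we will use. In section~\ref{s:proof}, we state our main estimate and deduce theorem~\ref{t:main} from it. This estimate is proved in section~\ref{s:estimate}. The appendices contain the proofs of a lemma on the spreading of observables and of proposition~\ref{p:sharp}.

\section{Quantum mechanics on a lattice of tori}\label{s:qm}

We write $\ee(x):=e^{2\imath\pi x}$ and $n:=\log N$. Limits are taken as $N\to\infty$ with $L/n\to\infty$. For operators, $X\simeq Y$ means $\|X-Y\|\to0$, and $\re X:=(X+X^*)/2$. A point of $\ZZ^{1+d}$ is written $y=(t,j)$, and $t$ is called its time.

\subsection{Quantization of the dynamics}

The propagator is
$$U\psi(x):=N^{-|\Lambda|/2}\sum_{x'}\ee\Big(-\frac{x\cdot x'}{N}+N\sum_jV\Big(\frac{x'_j}{N}\Big)+\frac{J}{N}\sum_{\{i,j\}:\,i\sim j}x'_ix'_j\Big)\psi(x').$$
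Our choice of $V$ makes this expression well defined for every $N$. Let $Q(0,j)$ be the multiplication by $\ee(x_j/N)$, and let $Q(t,j):=U^{-t}Q(0,j)U^t$. We regard $Q$ as a function on $\ZZ^{1+d}$ which is periodic in space, so that $Q(y)_{\gamma}=Q(y+\gamma)$.

A direct computation gives $Q(-1,j)\psi(x)=\psi(x-\delta_j)$. Hence the operators $Q(y)$ of times $-1$ and $0$ commute with each other, with the exception of
\begin{equation}\label{e:ccr}
Q(-1,j)^{-1}Q(0,j)Q(-1,j)=\ee(1/N)Q(0,j).
\end{equation}
It also gives the exact equation of motion
\begin{equation}\label{e:motion}
Q(t+1,j)=F_N(Q(t,j))\Big(\prod_{i\sim j}Q(t,i)^J\Big)Q(t-1,j)^{-1},
\end{equation}
where $F_N(\ee(q)):=\ee\big(N(V(q+1/N)-V(q))\big)$. The functions $F_N$ converge, in $\mathcal{C}^{\infty}$ of the unit circle, to the function $F$ defined by $F(\ee(q))=\ee(V'(q))$. Expanding them in Fourier series, we find a constant $K\geq1$ such that $\|F_N(Y)-F_N(Y')\|\leq K\|Y-Y'\|$ for all $N$ and all unitaries $Y,Y'$.

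\subsection{Local observables}

A \emph{monomial} is a product $X=\prod_yQ(y)^{m_y}$, taken in some fixed order, where $m:\ZZ^{1+d}\to\ZZ$ is nonzero, finitely supported and independent of $N$. It is a \emph{Weyl monomial} if $m$ is supported at times $-1$ and $0$. We define $\Op(a)$ by substituting $Q(0,j)$ for $\ee(q_j)$ and $Q(-1,j)$ for $\ee(p_j)$ in the Fourier series of $a$. By~\eqref{e:ccr}, the ordering only matters up to $O(1/N)$.

\subsection{Propagation of commutators}

Let $u_1,\dots,u_d$ be the canonical basis of $\ZZ^d$. We set $\Sigma j:=j_1+\dots+j_d$ and we define the \emph{depth} of a point by
$$\dep(t,j):=t-\Sigma j.$$
Equation~\eqref{e:motion} expresses $Q(y)$ in terms of the $Q(y-s)$, where $s$ is one of the following \emph{steps}:
\begin{itemize}
\item the \emph{fast} steps $\bff_{\mu}:=(1,u_{\mu})$, of depth $0$;
\item the \emph{rest} $\br:=(1,0)$, of depth $1$;
\item the steps $2\br$ and $(1,-u_{\mu})$, of depth $2$.
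\end{itemize}
Steps of positive depth are called \emph{slow}. Let $G(y)$ be the number of paths from $0$ to $y$ made of these steps. If $\dep y\leq w$, such a path has at most $w$ slow steps. Let $\rho$ be a probability vector in $(0,1]^d$ and write $\rho^j:=\prod\rho_{\mu}^{j_{\mu}}$. The sum of $\rho^j$ over all fast paths of a given length is $1$. Hence, for $t\geq0$ and $\dep(t,j)\leq w$,
\begin{equation}\label{e:Gbound}
G(t,j)\leq C(1+t)^w\rho^{-j},
\end{equation}
where $C$ depends only on $w$ and on a lower bound for the $\rho_\mu$.

We now introduce the group commutators
$$D(y):=Q(y)^{-1}Q(-\br)^{-1}Q(y)Q(-\br).$$
Given a family of unitaries $D'=(D'(z))_z$, take the expression~\eqref{e:motion} of $Q(y)$, replace each $Q(z)$ in it by $Q(z)D'(z)$ and multiply on the left by $Q(y)^{-1}$. Call the result $\Psi_y(D')$. Then $\Psi_y(1)=1$ and $\Psi_y(D)=D(y)$. The next lemma is an estimate of Lieb--Robinson type~\cite{LR}.

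\begin{lemm}\label{l:prop}
Let $y^*$ be a point of nonnegative time with $|y^*|=O(n)$ and $\dep y^*\leq w$. Let $D'$ be a family of unitaries such that $D'(z)=1$ whenever $G(z)=0$. Then, for $N$ large,
$$\|D(y^*)-D'(y^*)\|\leq K^w\Big(G(y^*)\|D(0)-D'(0)\|+\sum_{y\neq0,\ G(y)\neq0}G(y^*-y)\|D'(y)-\Psi_y(D')\|\Big).$$
\end{lemm}

\emph{Proof.} Set $E(y):=\|D(y)-D'(y)\|$. Comparing the two products of unitaries factor by factor, we get
$$E(y)\leq\sum_{\mu}E(y-\bff_{\mu})+K\sum_{s\ \text{slow}}E(y-s)+\|D'(y)-\Psi_y(D')\|.$$
We iterate this inequality until we reach the times $0$ and $-1$. As $L/n\to\infty$, we meet no periodic image of the origin. So, by~\eqref{e:ccr}, the only contribution from these two times is $E(0)$. At a point $y$ of positive time with $G(y)=0$, the last term vanishes.$\square$

Taking $D'=1$ and translating, we obtain
\begin{equation}\label{e:LR}
\|[Q(z),Q(z')]\|\leq 2\pi K^w\,G(z'-z-\br)/N,
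\end{equation}
provided that $z'-z$ has nonnegative time, size $O(n)$ and depth at most $w+1$. In particular, the order of the factors in a monomial is irrelevant modulo $\simeq$.

\section{Light cones and Ehrenfest curves}\label{s:curves}

\subsection{Regular monomials}

In case (A), the commutator of a monomial with one of its translates will be governed by the points of extreme depth in its support. The following condition prevents their contributions from cancelling.

\begin{defi}
A monomial is \emph{regular} if the points of minimal depth in $\supp m$ all have the same time, and if the points of maximal depth all have the same time.
\end{defi}

\begin{lemm}\label{l:regular}
Assume $d\geq2$ and let $X$ be a Weyl monomial. There is $h_0$ such that, for all $h\geq h_0$ and $\epsilon>0$, one can find a finite linear combination $Y$ of regular monomials, with coefficients independent of $N$, satisfying
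$$\limsup\|X^*_{(0,-hu_1)}X-Y\|\leq\epsilon.$$
\end{lemm}

The proof is given in appendix~\ref{a:regular}.

\subsection{Ehrenfest curves}\label{ss:curves}

The exponential growth of our commutators will be described by functions of the following kind. Let $\eta_0$ be real analytic near $0$, with $\eta_0(0)=0$ and $\eta_0'(0)>0$. Let $\chi(r):=-c\log r+c'$, with $c>0$. If $a,k>0$ and $k/a$ is small, let $r$ be the small solution of $ar\eta_0'(r)=ck$, and set
$$\Phi(a,k):=a\eta_0(r)+k\chi(r).$$
This function is homogeneous of degree one. Since $r$ is a critical point of the right-hand side, we have $\partial_a\Phi=\eta_0(r)$ and $\partial_k\Phi=\chi(r)$.

\begin{lemm}\label{l:curve}
The part of $\{\Phi=1\}$ where $r$ is small enough is a smooth graph $\{(\varphi(\kappa),\kappa):0<\kappa<\kappa_0\}$. Write $\eta(\kappa):=\eta_0(r)$ on this graph. Then, as $\kappa\to0$,
$$r\to0,\qquad\eta(\kappa)\to0\qquad\text{and}\qquad\kappa^2\varphi''(\kappa)\to+\infty.$$
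\end{lemm}

\emph{Proof.} On $\{\Phi=1\}$, we have $1/\kappa=\chi+c\eta_0/(r\eta_0')$, and the second term is analytic in $r$ at $0$. We take $\chi$ as a parameter. Then $d\kappa/d\chi=-\kappa^2(1+O(r))$, which gives the graph and the first two limits. Moreover $\varphi'=-\chi/\eta_0$. As $\chi$ is positive and $\eta_0$ decreases with $\chi$, the derivative of $\chi/\eta_0$ with respect to $\chi$ is at least $1/\eta_0$. Hence $\kappa^2\varphi''\geq(1+O(r))/\eta_0$.$\square$

We call such a pair $(\varphi,\eta)$ an \emph{Ehrenfest curve}. We will always take $\kappa_0$ so small that $0<\eta<1$ and $\varphi''>0$.

\section{Proof of theorem~\ref{t:main}}\label{s:proof}

\subsection{Commutators along an Ehrenfest curve}

The proof rests on the following result, which is established in section~\ref{s:estimate}.

\begin{theo}\label{t:estimate}
Let $X$ be a regular monomial in case (A), or a Weyl monomial in case (B). There exist vectors $\ba,\bb,\bc\in\ZZ^{1+d}$, an Ehrenfest curve $(\varphi,\eta)$ and, for each integer $w\geq1$, real numbers $\sigma_w$ and $C_w$ with the following property. Fix $w$ and a compact set $I\subset(0,\kappa_0)$. For an integer $k\in nI$, put
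$$n':=n-\sigma_w\log n,\qquad a:=\lfloor n'\varphi(k/n')\rfloor,\qquad\gamma:=a\ba+k\bb+w\bc.$$
Then, for $N$ large, there are a real number $\theta$ and a selfadjoint operator $B$ such that, for every fixed $l\in\ZZ$ and uniformly in $k$,
\begin{itemize}
\item[(i)] $\log|\theta|=O(1)$ and $1\leq B\leq C_w$;
\item[(ii)] $X^*X_{\gamma+l\ba}X\simeq X_{\gamma+l\ba}\,\ee\big(\theta e^{l\eta(k/n)}B\big)$;
\item[(iii)] $B_{\ba}\simeq B$, $[B,X]\simeq0$ and $[B,X_{\gamma+l\ba}]\simeq0$.
\end{itemize}
\end{theo}

We will also use van der Corput's second derivative test (theorem 2.2 in~\cite{GK}). If a real function satisfies $0<\lambda\leq|\phi''|\leq A\lambda$ on an interval containing exactly $M\geq1$ integers, then the sum over these integers satisfies
\begin{equation}\label{e:vdc}
\Big|\frac1M\sum_l\ee(\phi(l))\Big|\leq C\Big(A\lambda^{1/2}+\frac{1}{M\lambda^{1/2}}\Big),
\end{equation}
where $C$ is an absolute constant.

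\subsection{An almost invariant vector}

Fix a sequence of unit vectors $\psi\in\mathcal{H}$, and let $\mathcal{B}:=\{0,\dots,R-1\}^{1+d}$. The quantity
$$\mathcal{M}(X):=\Big(\frac{1}{|\mathcal{B}|}\sum_{g\in\mathcal{B}}|\langle\psi,X_g\psi\rangle|^2\Big)^{1/2}$$
is a seminorm bounded by $\|X\|$. Since the Fourier series of a local observable converges absolutely, it is enough to prove that $\mathcal{M}(X)\to0$ for every Weyl monomial.

We work with two copies of the system, on which the maps $Y\mapsto Y_\gamma$ act diagonally. On $\ell^2(\ZZ^{1+d};\mathcal{H}\otimes\mathcal{H})$, define
$$(\pi(Y)\xi)(g):=Y_g\xi(g),\qquad(S_{\gamma}\xi)(g):=\xi(g+\gamma),\qquad\Omega:=|\mathcal{B}|^{-1/2}1_{\mathcal{B}}\,\psi\otimes\psi.$$
Then $S_{\gamma}\pi(Y)S_{-\gamma}=\pi(Y_{\gamma})$. As $R/n\to\infty$,
\begin{equation}\label{e:inv}
\|S_{\gamma}\Omega-\Omega\|\to0\quad\text{uniformly for}\ |\gamma|=O(n).
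\end{equation}
Write $\omega(Y):=\langle\Omega,\pi(Y)\Omega\rangle$ and $\bX:=X\otimes X^*$, so that $\omega(\bX)=\mathcal{M}(X)^2$. In the next two paragraphs, $X$ is as in theorem~\ref{t:estimate} and $\epsilon>0$ is small and fixed. The constants in $O(\epsilon)$ are absolute.

\subsection{Decorrelation across the curve}\label{ss:decor}

Choose an integer $w_0\geq1$ and a number $0<\kappa<\kappa_0/3$. We associate to them a probability measure $\mu_{w_0,\kappa}$ on $\ZZ^{1+d}$, as follows. Pick independent uniform integers $w\in(w_0,2w_0]$ and $k\in(\kappa n,2\kappa n]$. Let $a$, $\gamma$, $\theta$ and $B$ be given by theorem~\ref{t:estimate}, and write $\eta=\eta(k/n)$. Let $l_0$ be the least integer such that $|\theta|e^{l_0\eta}\geq1/\eta$, and let $M:=\lceil1/\eta\rceil$. Pick a uniform integer $l\in[l_0,l_0+M)$. Then $\mu_{w_0,\kappa}$ is the law of $\gamma+l\ba$. By (i), $l$ is bounded independently of $N$, and the support of this measure has size $O(n)$.

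\begin{lemm}\label{l:decor}
If $\kappa$ is small enough in terms of $w_0$ and $\epsilon$, then
$$\limsup\Big|\int\omega(\bX^*\bX_g)\,d\mu_{w_0,\kappa}(g)\Big|\leq\epsilon.$$
\end{lemm}

\emph{Proof.} It is enough to bound the average over $l$, for a fixed $w$ and an arbitrary sequence $k=k(N)$. After extraction, we may assume that $\theta$ and $\eta$ converge and that $l_0$ and $M$ are constant. Put $\mathbf{B}:=B\otimes1+1\otimes B$ and $\theta_l:=\theta e^{l\eta}$. By (ii) and (iii), we also have $XX^*_{\gamma+l\ba}X^*\simeq X^*_{\gamma+l\ba}\ee(\theta_lB)$. Therefore
$$\bX^*\bX_{\gamma+l\ba}\simeq\bX_{\gamma+l\ba}\,\ee(\theta_l\mathbf{B})\,\bX^*.$$
Using~\eqref{e:inv}, we deduce that
$$\frac1M\sum_l\omega(\bX^*\bX_{\gamma+l\ba})=\Big\langle\pi(\bX_{\gamma}^*)\Omega,\Big(\frac1M\sum_lS_{\ba}^{-l}\,\ee(\theta_l\pi(\mathbf{B}))\Big)\pi(\bX^*)\Omega\Big\rangle+o(1).$$
By (iii), $[S_{\ba},\pi(\mathbf{B})]\simeq0$. So $S_{\ba}$ and $\pi(\mathbf{B})$ define commuting normal elements in the $C^*$-algebra of bounded sequences of operators modulo those tending to $0$. By the spectral theorem, the norm of the operator in parentheses is at most
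$$\sup_{2\leq b\leq2C_w}\ \sup_{\beta\in\mathbb{R}}\Big|\frac1M\sum_l\ee(b\theta e^{l\eta}+\beta l)\Big|+o(1).$$
On $[l_0,l_0+M)$, the second derivative of the phase lies between $b\eta$ and $e^3b\eta$ in absolute value. By~\eqref{e:vdc}, the supremum is $O(\sqrt{C_w\eta})$. This tends to $0$ with $\kappa$ by lemma~\ref{l:curve}.$\square$

\subsection{Positivity along the curve}

We denote by $\widehat{\mu}$ the Fourier transform of a measure on $\ZZ^{1+d}$.

\begin{lemm}\label{l:positive}
There is a finite family of pairs $(w_0,\kappa)$, independent of $N$ and satisfying lemma~\ref{l:decor}, such that the average $\mu$ of the measures $\mu_{w_0,\kappa}$ satisfies $\re\widehat{\mu}\geq-O(\epsilon)$ everywhere, for $N$ large.
\end{lemm}

\emph{Proof.} Evaluating a character of $\ZZ^{1+d}$ at $\bc$, $\bb$ and $\ba$, we get three numbers $\zeta,\alpha,\beta\in[-1/2,1/2]$ such that
$$\widehat{\mu}_{w_0,\kappa}=\mathbb{E}\,\ee\big(\zeta w+\alpha k+\beta(a+l)\big).$$
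Let $\eta^*$ and $\varphi_0$ be the maxima of $\eta$ and $\varphi$ on $[\kappa/2,3\kappa]$, and let $\varphi_2$ be the minimum of $\kappa^2\varphi''$ on this interval. Let $T$ be a bound for $|a+l-n'\varphi(k/n')|$ which does not depend on $N$. We consider three ranges for $\beta$.

\textbf{The case $|\beta|\geq\eta^*/\epsilon$.} The average over $l$ is a geometric sum, of modulus at most $1/(2M|\beta|)\leq\epsilon$.

\textbf{The case $1/(\epsilon^2\varphi_2n)\leq|\beta|\leq\epsilon/T$.} Up to an error $O(\epsilon)$, we may replace $a+l$ by $n'\varphi(k/n')$. For each $w$, we then apply~\eqref{e:vdc} to the average over $k$. The second derivative of the phase is $\beta\varphi''(k/n')/n'$, so this average is $o(1)+O((n|\beta|\varphi_2)^{-1/2})=O(\epsilon)$.

\textbf{The case $|\beta|\leq\epsilon/(\varphi_0n)$.} Here $\widehat{\mu}_{w_0,\kappa}=\mathbb{E}\,\ee(\zeta w)\cdot\mathbb{E}\,\ee(\alpha k)+O(\epsilon)$. Both factors are within $O(\epsilon)$ of $0$ or of $1$, unless $w_0|\zeta|$ or $\kappa n|\alpha|$ belongs to $[\epsilon,1/\epsilon]$.

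Altogether, $\re\widehat{\mu}_{w_0,\kappa}\geq-O(\epsilon)$ unless one of the following holds:
$$|\beta|\in\Big[\frac{\epsilon}{T},\frac{\eta^*}{\epsilon}\Big],\qquad n|\beta|\in\Big[\frac{\epsilon}{\varphi_0},\frac{1}{\epsilon^2\varphi_2}\Big],\qquad|\zeta|\in\Big[\frac{\epsilon}{w_0},\frac{1}{\epsilon w_0}\Big],\qquad n|\alpha|\in\Big[\frac{\epsilon}{\kappa},\frac{1}{\epsilon\kappa}\Big].$$
These are four compact intervals of $(0,\infty)$, independent of $N$. If we take $w_0$ large and then $\kappa$ small, lemma~\ref{l:curve} shows that the first three tend to $0$, and the last one tends to infinity. We can therefore choose $\lceil1/\epsilon\rceil$ pairs, one after the other, so that intervals of the same kind are disjoint and lemma~\ref{l:decor} applies to each pair. A given character is then exceptional for at most four pairs.$\square$

\subsection{The conclusion}

Let $\mu$ be given by lemma~\ref{l:positive} and let $\mathcal{K}:=\int S_g\,d\mu(g)$. Then $\re\mathcal{K}\geq-O(\epsilon)$. By~\eqref{e:inv}, both $\mathcal{K}\Omega$ and $\mathcal{K}^*\Omega$ are equal to $\Omega+o(1)$. Write $\xi:=\pi(\bX)\Omega=\omega(\bX)\Omega+\xi'$, where $\xi'\perp\Omega$ and $\|\xi'\|\leq1$. We get
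$$\re\langle\xi,\mathcal{K}\xi\rangle\geq\omega(\bX)^2-O(\epsilon)-o(1).$$
On the other hand, $\langle\xi,S_g\xi\rangle=\omega(\bX^*\bX_g)+o(1)$ uniformly on the support of $\mu$. By lemma~\ref{l:decor}, $|\langle\xi,\mathcal{K}\xi\rangle|\leq\epsilon+o(1)$. Since $\epsilon$ is arbitrary, $\mathcal{M}(X)\to0$. This proves the theorem in case (B).

In case (A), we have proved that $\mathcal{M}$ tends to $0$ on regular monomials. Let now $X$ be a Weyl monomial. By lemma~\ref{l:regular}, for every fixed $h\geq h_0$,
$$\omega(\bX^*_{(0,-hu_1)}\bX)=\mathcal{M}(X^*_{(0,-hu_1)}X)^2+o(1)\longrightarrow0.$$
For every fixed integer $H$, \eqref{e:inv} and the Cauchy--Schwarz inequality then give
$$\omega(\bX)^2\leq\frac{1}{H^2}\sum_{1\leq h,h'\leq H}\omega(\bX^*_{(0,-h'u_1)}\bX_{(0,-hu_1)})+o(1)\leq\frac{2h_0}{H}+o(1).$$
We let $H$ tend to infinity, and we find $\mathcal{M}(X)\to0$.$\square$

\section{The main estimate: proof of theorem~\ref{t:estimate}}\label{s:estimate}

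We assume (A) until paragraph~\ref{ss:chain}. We first compute the commutator of two of the operators $Q(y)$. We then show that it hardly changes when the two points are moved, which allows us to pass to monomials.

\subsection{The leading term}

Let $s$ be the sign of $V''$, and let $v_-$ and $v_+$ be the minimum and the maximum of $|V''|$. The function $xF_N'(x)/F_N(x)$ takes the value $N(V'(q+1/N)-V'(q))$ at $x=\ee(q)$. We denote by $h(z)$ this function of the operator $Q(z)$. Thus $h(z)$ is selfadjoint and $v_-\leq sh(z)\leq v_+$.

A path is \emph{simple} if all its slow steps are rests. Its \emph{weight} is $\re(h(z_1)\cdots h(z_w))$, where $z_1,\dots,z_w$ are the starting points of its rests. We denote by $H(y)$ the average weight of the simple paths from $0$ to $y$.

Consider a point $y^*=(t^*,j^*)$, depending on $N$, such that
\begin{equation}\label{e:setting}
\dep y^*=w\geq0\ \text{is fixed},\qquad j^*/n\ \text{stays in a compact subset of}\ (0,\infty)^d.
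\end{equation}
Let $\rho:=j^*/\Sigma j^*$, and let $M(j):=(\Sigma j)!/\prod j_{\mu}!$ be the multinomial coefficient. There are $\binom{t^*}{w}M(j^*)$ simple paths to $y^*$. The other paths have fewer than $w$ slow steps, and $M(j^*+i)\sim\rho^{-i}M(j^*)$ for fixed $i$. Together with Stirling's formula, this gives
\begin{equation}\label{e:Gasymp}
G(y^*)=(1+O(1/n))\binom{t^*}{w}M(j^*)\asymp n^{w-\frac{d-1}{2}}\rho^{-j^*}.
\end{equation}

\begin{prop}\label{p:lead}
Assume~\eqref{e:setting} and $G(y^*)=O(N)$. Then
$$D(y^*)\simeq\ee\Big(J^{\Sigma j^*}\frac{G(y^*)}{N}H(y^*)\Big).$$
Moreover, $v_-^w-o(1)\leq s^wH(y^*)\leq v_+^w$, and the commutators of $H(y^*)$ with $Q(z)$ and with $Q(y^*+z)$ tend to $0$ for every fixed $z$.
\end{prop}

\subsubsection{Points which almost commute}

Fix a large constant $C_0$. Let $\mathcal{R}$ be the set of points $(t,j)$ such that $|\dep(t,j)|\leq C_0$ and $-C_0\leq j_{\mu}\leq j^*_{\mu}+C_0$ for all $\mu$. It contains the paths from $0$ to $y^*$, together with any prescribed bounded neighbourhood of them. Let $z=(t,j)$ and $z'=(t',j')$ be two points of $\mathcal{R}$ with $0\leq t'-t\leq t^*-\sqrt{n}/2$. The coordinates of $j^*-(j'-j)$ are bounded from below, and their sum is at least $\sqrt{n}/2-O(1)$. As $d\geq2$, $\max\rho_{\mu}$ is bounded away from $1$. By~\eqref{e:Gbound} and~\eqref{e:Gasymp}, there is $c_0>0$ such that, for $N$ large,
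\begin{equation}\label{e:small}
G(z'-z-\br)\leq n^{O(1)}\rho^{-j^*}(\max\rho_{\mu})^{\sqrt{n}/2}\leq\epsilon_NN,\qquad\epsilon_N:=e^{-c_0\sqrt{n}}.
\end{equation}
Call a point \emph{central} if its time belongs to $[\sqrt{n},t^*-\sqrt{n}]$. By~\eqref{e:LR}, \eqref{e:small} and a Fourier expansion,
\begin{equation}\label{e:central}
\|[h(z),Q(z')]\|+\|[h(z),h(z')]\|=O(\epsilon_N)\quad\text{for}\ z,z'\in\mathcal{R}\ \text{with}\ z\ \text{central}.
\end{equation}
Call a slow step \emph{bad} unless it is a rest starting at a central point, and call a path \emph{good} if it has no bad step. By~\eqref{e:Gasymp}, the proportion of paths to $y^*$ which are not good is $O(n^{-1/2})$. So $H(y^*)$ is, up to $o(1)$, the average weight of the good paths. By~\eqref{e:central}, the factors of such a weight almost commute with each other and with the $Q(z')$ for $z'\in\mathcal{R}$. This proves the last two assertions of the proposition.

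\subsubsection{An approximate solution}

For $y=(t,j)$, let $\Gamma(y)$ be $J^{\Sigma j}$ times the sum of the weights of the good paths from $0$ to $y$. This is a selfadjoint operator. We will apply lemma~\ref{l:prop} to
$$D'(y):=\ee(\Gamma(y)/N).$$
Note that $D'(0)=D(0)$.

Let $y\neq0$ lie on a path from $0$ to $y^*$. For every step $s'$, we have $G(y-s')\leq G(y)\leq G(y^*)=O(N)$ and $\|\Gamma(y-s')\|=O(G(y-s'))$. Let $b(y)$ be the sum of the $G(y-s')$ over the bad steps $s'$ ending at $y$. We claim that
\begin{equation}\label{e:defect}
\|D'(y)-\Psi_y(D')\|=O\big((b(y)+\epsilon_NG(y))/N\big).
\end{equation}
First, in $\Psi_y(D')$, we replace $D'(y-s')$ by $1$ for each bad step $s'$. This costs $O(b(y)/N)$. Each of the following operations costs $O(\epsilon_NG(y)/N)$.

Suppose that $z:=y-\br$ is central. Then $\|\Gamma(z)\|/N=O(\epsilon_N)$ by~\eqref{e:small}, and $\|[\Gamma(z),Q(z)]\|=O(\epsilon_NG(y))$ by~\eqref{e:central}. Hence, for every $m\in\ZZ$,
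$$(Q(z)D'(z))^m=Q(z)^m\big(1+2\imath\pi m\Gamma(z)/N\big)+O(m^2\epsilon_NG(y)/N).$$
We sum against the Fourier coefficients of $F_N$, and we use~\eqref{e:central} and the smallness of $\Gamma(z)/N$ once more. This gives
$$F_N(Q(z)D'(z))=F_N(Q(z))\,\ee(\Gamma_0/N)+O(\epsilon_NG(y)/N),\qquad\Gamma_0:=\re(h(z)\Gamma(z)).$$
If $z$ is not central, we set $\Gamma_0:=0$.

Next, \eqref{e:central} allows us to move $\ee(\Gamma_0/N)$ and the $D'(y-\bff_{\mu})^J$ to the right of all the operators $Q$. The latter then cancel with the factor $Q(y)^{-1}$. We merge the remaining exponentials by means of the inequality $\|e^{\imath A}e^{\imath A'}-e^{\imath(A+A')}\|\leq\|[A,A']\|$, valid for selfadjoint operators. We arrive at
$$\ee\Big(\frac1N\Big(\Gamma_0+J\sum_{\mu}\Gamma(y-\bff_{\mu})\Big)\Big).$$
Sorting the good paths to $y$ by their last step, we see that $\Gamma_0+J\sum_\mu\Gamma(y-\bff_\mu)=\Gamma(y)+O(\epsilon_NG(y))$. This proves~\eqref{e:defect}.

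\subsubsection{Summing the errors}

The sum $\sum_yG(y)G(y^*-y)$ counts the paths to $y^*$ with a marked point, so it is at most $(t^*+1)G(y^*)$. The sum $\sum_yb(y)G(y^*-y)$ counts the paths with a marked bad step, so it is $O(n^{-1/2}G(y^*))$. Lemma~\ref{l:prop} and~\eqref{e:defect} give
$$\|D(y^*)-D'(y^*)\|=O\Big(\frac{G(y^*)}{N}\big(n^{-1/2}+n\epsilon_N\big)\Big)\longrightarrow0.$$
Finally, $\Gamma(y^*)=J^{\Sigma j^*}G(y^*)(H(y^*)+o(1))$. This proves proposition~\ref{p:lead}.$\square$

\subsection{Moving the endpoints}

\begin{lemm}\label{l:move}
Assume~\eqref{e:setting}. Let $z$ and $z'$ be fixed points of depth $0$, with spatial parts $i$ and $i'$. Then
$$G(y^*+z'-z)\sim\rho^{i-i'}G(y^*)\qquad\text{and}\qquad H(y^*+z'-z)_z\simeq H(y^*).$$
\end{lemm}

\emph{Proof.} The first assertion follows from~\eqref{e:Gasymp}, and it also holds for the number of simple paths. The second one is trivial if $w=0$, so we assume $w\geq1$.

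The operator $H(y^*+z'-z)_z$ is the average weight of the simple paths from $z$ to $y^*+z'$. A weight is bounded and depends only on $(z_1,\dots,z_w)$. So it is enough to show that the two laws of this tuple are close in total variation. If $j^{(1)},\dots,j^{(w)}$ are the spatial parts of its points, the number of corresponding simple paths from $z$ to $y^*+z'$ is
$$M(j^{(1)}-i)\,M(j^{(2)}-j^{(1)})\cdots M(j^{(w)}-j^{(w-1)})\,M(j^*+i'-j^{(w)}).$$
A uniform simple path from $0$ to $y^*$ is a uniform arrangement of its steps. With probability tending to $1$, both $\Sigma j^{(1)}$ and $\Sigma(j^*-j^{(w)})$ exceed $\sqrt{n}$. By Chebyshev's inequality for sampling without replacement, the directions of $j^{(1)}$ and $j^*-j^{(w)}$ are then $\rho+o(1)$, again with probability tending to $1$. On this event, moving the endpoints multiplies the product above by $\rho^{i-i'}(1+o(1))$. The total number of simple paths is multiplied by the same factor. Hence the ratio of the two laws tends to $1$ on an event of probability tending to $1$.$\square$

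\subsection{The conclusion in case (A)}

Let $X=\prod Q(y)^{m_y}$ be regular. Let $Z_-$ and $Z_+$ be the sets of points of minimal and of maximal depth in $\supp m$. Choose $z_{\pm}\in Z_{\pm}$, with spatial parts $i_{\pm}$, and define
$$g(x):=\Big(\sum_{(t,i)\in Z_-}m_{(t,i)}x^{i-i_-}\Big)\Big(\sum_{(t,i)\in Z_+}m_{(t,i)}x^{i_+-i}\Big).$$
Since $X$ is regular, $g$ is a nonzero Laurent polynomial which is homogeneous of degree $0$. We can therefore choose positive integers $c_2,\dots,c_d$ with $g(1,c_2,\dots,c_d)\neq0$. Then $g(1,c_2x,\dots,c_dx)$ does not vanish for small $x>0$. We set $c:=c_2+\dots+c_d$ and
$$\ba:=2\bff_1,\qquad\bb:=\sum_{\mu\geq2}c_{\mu}\bff_{\mu},\qquad\bc:=\br,$$
$$\eta_0(r):=-2\log(1-cr),\qquad\chi(r):=-\sum_{\mu\geq2}c_{\mu}\log(c_{\mu}r).$$
These functions define an Ehrenfest curve, with $r=k/(2a+ck)$.

For $\gamma=a\ba+k\bb+w\bc$ as in the theorem, consider
$$y^*:=\gamma+z_+-z_--\br.$$
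It satisfies~\eqref{e:setting}, with depth $w^*:=w-1+\dep z_+-\dep z_-\geq0$. Moreover,
$$\rho=(1-cr,c_2r,\dots,c_dr)+O(1/n)\qquad\text{and}\qquad\log\rho^{-j^*}=\Phi(a,k)+O(1)=n'+O(1).$$
We take $\sigma_w:=w^*-(d-1)/2$. Then~\eqref{e:Gasymp} gives $G(y^*)\asymp N$. If $\kappa_0$ is small enough, $\log|g(\rho)|$ is bounded for $k/n\in I$.

Put $H:=H(y^*)_{z_-+\br}$, and let $z,z'\in\supp m$ have spatial parts $i,i'$. If $z\notin Z_-$ or $z'\notin Z_+$, the point $\gamma+l\ba+z'-z-\br$ has depth less than $w^*$. By~\eqref{e:Gasymp} and~\eqref{e:LR}, we then have $[Q(z),Q(\gamma+l\ba+z')]\simeq0$. If $z\in Z_-$ and $z'\in Z_+$, proposition~\ref{p:lead} and lemma~\ref{l:move} give
$$Q(z)^{-1}Q(\gamma+l\ba+z')Q(z)\simeq Q(\gamma+l\ba+z')\,\ee\Big(J^{\Sigma j^*}\rho^{i-i_-}\rho^{i_+-i'}\rho_1^{-2l}\frac{G(y^*)}{N}H\Big).$$
The sign is the same for all these pairs and all $l$, because $\Sigma i=\Sigma i_-$, $\Sigma i'=\Sigma i_+$ and $J^{2l}=1$. As $H$ commutes up to $o(1)$ with all the factors of $X$ and of $X_{\gamma+l\ba}$, these phases add up. Since $\rho_1^{-2}=e^{\eta(k/n)}+o(1)$, we obtain (ii) with
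$$\theta:=\frac12(sv_-)^{w^*}J^{\Sigma j^*}g(\rho)\frac{G(y^*)}{N},\qquad B:=2(sv_-)^{-w^*}H.$$
Proposition~\ref{p:lead} gives (i), with $C_w=2(v_+/v_-)^{w^*}$, and the two commutation relations in (iii). Lemma~\ref{l:move} with $z=z'=\ba$ gives $B_{\ba}\simeq B$. The argument applies to an arbitrary sequence $k\in nI$, so the estimates are uniform.$\square$

\subsection{The linear chain}\label{ss:chain}

Assume (B). Then $F_N(x)$ is a constant multiple of $x^{\nu}$. By induction, $D(t,j)$ is a scalar $\ee(\Gamma(t,j)/N)$. For $t\geq-1$ and $|t|+|j|=O(n)$, we can take for $\Gamma$ the solution of the linear recurrence on $\ZZ$, that is,
$$\sum_j\Gamma(t,j)x^j=\frac{\lambda^{t+1}-\lambda^{-t-1}}{\lambda-\lambda^{-1}},\qquad\text{where}\quad\lambda+\lambda^{-1}=\tau(x):=\nu+J(x+x^{-1}).$$
We choose the branch $\lambda=Jx^{-1}P(x)$, where $P(x)=1+J\nu x+O(x^2)$ is analytic near $0$ with real coefficients.

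Let $X$ be a Weyl monomial and put $m(\lambda,x):=\sum m_{(t,i)}\lambda^tx^i$. For $t\geq1$, adding the phases gives $X^*X_{(t,j)}X=\ee(u(t,j)/N)X_{(t,j)}$, where
$$\sum_ju(t,j)x^j=g(x)\lambda^t-\tilde{g}(x)\lambda^{-t},\qquad g(x):=\frac{m(\lambda^{-1},x)\,m(\lambda,x^{-1})}{\lambda-\lambda^{-1}},$$
and where $\tilde{g}$ is also meromorphic at $0$ and independent of $t$.

We check that $g\neq0$. The polynomials $x(\tau-2)$ and $x(\tau+2)$ are coprime, and they both have a double root only if $\nu=0$. So $\tau^2-4$ is not a square and $\lambda$ is not a rational function of $x$. As $m$ involves only two consecutive powers of $\lambda$, neither factor of the numerator of $g$ vanishes identically.

The term $\tilde{g}\lambda^{-t}$ vanishes to order $t-O(1)$ at $0$. Hence, for $0\leq k\leq t/2$ and $t$ large and even, $u(t,k-t)$ is the coefficient of $x^k$ in $gP^t$. Changing $x$ into $-x$ only multiplies this coefficient by $(-1)^k$, so we may assume that $P'(0)>0$. We set
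$$\ba:=(2,-2),\qquad\bb:=(0,1),\qquad\bc:=0,\qquad\eta_0(r):=2\log P(r),\qquad\chi(r):=-\log r.$$
We evaluate the coefficient by the saddle point method for large powers (see section VIII.8 in~\cite{FS}). Let $r$ be as in paragraph~\ref{ss:curves}. Then
$$u(\gamma+l\ba)=\frac{\pm1}{2\pi}\int_{-\pi}^{\pi}(gP^{2l})(re^{\imath\phi})\,P(re^{\imath\phi})^{2a}\,r^{-k}e^{-\imath k\phi}\,d\phi,$$
with a sign independent of $l$. By the choice of $r$, the function $2a\log P(re^{\imath\phi})-\imath k\phi$ is stationary at $\phi=0$. Its second derivative there is $-2av(r)$, where $v:=(r\partial_r)^2\log P$. For small $r$, we have $v(r)>0$ and $g(r)\neq0$. Expanding $\log P$ and using $1-\cos p\phi\leq p^2(1-\cos\phi)$ for integers $p$, we also get
$$\log|P(re^{\imath\phi})|\leq\log P(r)-\tfrac12P'(0)\,r\,(1-\cos\phi).$$
So, if $\kappa_0$ is small, the substitution $\phi\to\phi/\sqrt{a}$ and dominated convergence give, uniformly for $k/n\in I$,
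$$u(\gamma+l\ba)=\pm\frac{g(r)e^{l\eta_0(r)}+o(1)}{\sqrt{4\pi av(r)}}\,e^{\Phi(a,k)}.$$
We take $\sigma_w:=-1/2$, so that $e^{\Phi(a,k)}\asymp N\sqrt{n}$. Theorem~\ref{t:estimate} then holds with $\theta:=u(\gamma)/N$ and $B:=1$.$\square$

\appendix

\section{Proof of lemma~\ref{l:regular}}\label{a:regular}

For a finitely supported $b:\ZZ^d\to\ZZ$, write $Q(t)^b:=\prod_jQ(t,j)^{b(j)}$ and $\Delta b(j):=\sum_{i\sim j}b(i)$. Solving~\eqref{e:motion} for $Q(t-1,j)$, we find
$$Q(t)^{-b_{t-1}}Q(t-1)^{b_t}\simeq Q(t+1)^{-b_t}\,Q(t)^{-b_{t-1}+J\Delta b_t}\prod_jF(Q(t,j))^{b_t(j)}.$$
We expand the last product in Fourier series and truncate it. Starting from $X\simeq Q(0)^{-b_{-1}}Q(-1)^{b_0}$, we repeat this a fixed number $t$ of times. We can thus approximate $X$, as well as we wish, by a finite combination of monomials $Q(t)^{-b_{t-1}}Q(t-1)^{b_t}$. In each term,
\begin{equation}\label{e:spread}
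b_{s+1}=-b_{s-1}+J\Delta b_s+v_s\qquad\text{with}\qquad\supp v_s\subset\supp b_s.
\end{equation}
In particular, two consecutive $b_s$ never both vanish. If $b_{-1}$ and $b_0$ are supported in $\{|j|_1\leq\ell\}$, with $\ell$ an integer, then $b_s$ is supported in $\{|j|_1\leq\ell+s\}$.

Let $\mathbf{1}:=(1,\dots,1)$. For $\xi\in\{\mathbf{1},u_1,u_2\}$, let $h_s(\xi)$ be the maximum of $\xi\cdot j$ on $\supp b_s$, with the value $-\infty$ if $b_s=0$. We say that $\xi$ \emph{advances} at step $s$ if $h_s(\xi)\geq h_{s-1}(\xi)$. In this case $b_s\neq0$. The maximum of $\xi\cdot j$ on $\supp\Delta b_s$ is then $h_s(\xi)+1$, because Laurent polynomials form an integral domain. By~\eqref{e:spread}, $h_{s+1}(\xi)=h_s(\xi)+1$. So $\xi$ advances by one unit at every later step. Conversely, if $\xi$ does not advance at step $s$, then $h_{-1}(\xi)>\dots>h_s(\xi)$, and $h_s(\xi)\leq\ell-s$.

We claim that $\mathbf{1}$ advances at step $t_0:=8\ell+4$. Suppose that it does not. Then, for $0\leq s\leq8\ell+3$, we have $b_s\neq0$, and every $j\in\supp b_s$ satisfies
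\begin{equation}\label{e:coord}
j_{\mu}\leq\tfrac12(\Sigma j+|j|_1)\leq\ell.
\end{equation}
At step $s_0:=3\ell+1$, one of $u_1$ and $u_2$ advances. Indeed, otherwise a point of $\supp b_{s_0}$ would satisfy $j_1,j_2\leq\ell-s_0$, hence $|j|_1\geq4\ell+2>\ell+s_0$. For the direction $u_\mu$ which advances,
$$h_{8\ell+3}(u_{\mu})=h_{s_0}(u_{\mu})+5\ell+2\geq-(4\ell+1)+5\ell+2=\ell+1.$$
This contradicts~\eqref{e:coord} and proves the claim.

For $t=t_0$, the inequality $h_t(\mathbf{1})\geq h_{t-1}(\mathbf{1})$ implies that the points of minimal depth of $Q(t)^{-b_{t-1}}Q(t-1)^{b_t}$ all have time $t-1$. Thus $X$ is approximated by combinations of monomials which satisfy the first half of the regularity condition and are supported in a ball depending only on $\ell$.

Modulo $\simeq$, equation~\eqref{e:motion} is invariant under $y\mapsto-y$, which reverses the depth. The same argument, run backwards in time, therefore approximates $X^*$ by combinations of monomials which satisfy the second half of the condition and are supported in such a ball. The translation by $(0,-hu_1)$ increases the depth by $h$. So, if $h$ is large in terms of $\ell$, each term in the product of the two approximations takes its minimal depth from $X$ and its maximal depth from $X^*_{(0,-hu_1)}$. It is therefore regular.$\square$

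\section{Proof of proposition~\ref{p:sharp}}

Let $\psi$ be the tensor product, over all sites, of the normalized indicator function of $\{0\leq x<\sqrt{N}\}$. Set
$$E_t:=\max_j\min_{|\zeta|=1}\|Q(t,j)\psi-\zeta\psi\|.$$
Then $E_{-1}$ and $E_0$ are $O(N^{-1/4})$. For unitaries $Y,Y'$ and $|\zeta|=|\zeta'|=1$, we have
$$\|YY'\psi-\zeta\zeta'\psi\|\leq\|Y\psi-\zeta\psi\|+\|Y'\psi-\zeta'\psi\|,\qquad\|F_N(Y)\psi-F_N(\zeta)\psi\|\leq K\|Y\psi-\zeta\psi\|.$$
So~\eqref{e:motion} gives $E_{t+1}\leq(K+2d)E_t+E_{t-1}$. Hence there is $c_1>0$ such that, for $N$ large, $E_t\leq1/2$ whenever $0\leq t\leq c_1\log N$. At these times, $|\langle\psi,Q(t,j)\psi\rangle|\geq1/2$ for every $j$. As $\Op(a)_{\gamma}=Q(\gamma)$ and $\int a=0$, the proposition follows.$\square$

\end{document}
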